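\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\newcommand{\ms}{\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Extremal Cantor sets and their harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $0<\delta<1/2$, we maximize $\ln\capa K-\sum|g|^{2\delta}$ over the compact sets
$K\subset\R$ of length zero, where the sum runs over the gaps $g$ of $K$. Two comparisons show
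that every maximizer is Ahlfors regular of dimension $\delta$, with harmonic measure comparable
to Hausdorff measure and Green's function comparable to $\dist(\cdot,K)^\delta$. This is a short
proof of a theorem of David, Jeznach and Julia, in the optimal range for subsets of a line.
\end{abstract}

\tableofcontents

\section{Introduction}

A compact set $K\subset\R^2$ of dimension $\delta>0$ carries two natural measures: the Hausdorff
measure $\cH^\delta|_K$, and the harmonic measure $\omega^x$ of $\R^2\sm K$ seen from a pole $x$.
Can each of them be bounded by a multiple of the other?

\ms

For $\delta>1$ they cannot, since planar harmonic measure has dimension at most $1$ by the
theorem of Jones and Wolff \cite{JW}. Azzam \cite{Az} obtained a negative answer in $\R^n$ as
well, for Ahlfors regular boundaries of dimension larger than $n-1$. In co-dimension $1$,
absolute continuity forces the boundary to be rectifiable \cite{AHM}.

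\ms

For $\delta<1$, the work of Carleson \cite{Ca}, Makarov and Volberg \cite{MV} and Batakis
\cite{Ba} shows that the two measures are mutually singular on the usual self-similar Cantor
sets. Volberg \cite[Conjecture 1.9]{Vo} expected Ahlfors regularity alone to rule out
comparability, and Tolsa \cite{To} confirmed this for subsets of a line with $1/2\le\delta<1$.
David, Jeznach and Julia \cite[Theorem 1.1]{DJJ} then found counterexamples in all small
dimensions. They reach $\delta=0.249$ on the line, and they outline a planar variant that goes
slightly beyond $0.4$. Recently Cai, Jeznach and Tolsa refined that construction, using many
children per generation and polynomial corrections of high order, and obtained every
$\delta<1/2$ on the line \cite{CJT1} and every $\delta<1$ in the plane \cite{CJT2}. The purpose
of this note is to prove the theorem of \cite{DJJ} by a different and shorter argument.

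\begin{thm}\label{thm:main}
Let $0<\delta<1/2$. There is a compact set $K\subset\R\subset\R^2$, Ahlfors regular of dimension
$\delta$, with the following property. For each pole $x\in\Omega=\R^2\sm K$ there is $C_x\ge1$
such that the harmonic measure and Green's function of $\Omega$ satisfy
\begin{equation}\label{eq:measure}
C_x^{-1}\cH^\delta(A)\le\omega^x(A)\le C_x\cH^\delta(A)
\end{equation}
for all Borel sets $A\subset K$, and
\begin{equation}\label{eq:green}
C_x^{-1}\dist(y,K)^\delta\le G^x(y)\le C_x\dist(y,K)^\delta
\end{equation}
for all $y\in\Omega$ in a neighborhood of $K$.
\end{thm}

Here Ahlfors regularity means that $\diam K>0$ and that some measure $\mu$ on $K$ satisfies
\begin{equation}\label{eq:AR}
C_0^{-1}r^\delta\le\mu(B(w,r))\le C_0r^\delta
\quad\text{for $w\in K$ and $0<r\le\diam K$.}
\end{equation}
Balls are open throughout. Any such $\mu$ lies between two positive multiples of $\cH^\delta|_K$
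\cite[Theorem 6.9]{Ma}.

\ms

In the notation of \cite{DJJ}, Theorem \ref{thm:main} allows $\delta_M=1/2$ and any
$\delta_1<1/2$. It therefore covers all the dimensions obtained there, including those of the
planar variant. It also gives the main theorem of \cite{CJT1}, and by \cite{To} the range cannot
be enlarged on the line. We do not recover the examples of \cite{CJT2} with $\delta\ge1/2$.
Also, our sets come from a compactness argument, so they are less explicit than the earlier ones.

\ms

An analogue in $\R^n$ is given in \cite[Theorem 1.2]{DJJ} for small $\delta$. In Section
\ref{sec:Rn}, which is not needed for Theorem \ref{thm:main}, we obtain it for all $\delta<1/2$.

\begin{thm}\label{thm:Rn}
Let $n\ge3$ and $0<\delta<1/2$, and let $S$ be the unit sphere of $\R^{n-1}$. There is a compact
set $K\subset\R$ such that $E=K\times S$ is Ahlfors regular of dimension $n-2+\delta$, and such
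that \eqref{eq:measure} and \eqref{eq:green} hold in $\Omega=\R^n\sm E$, with $E$ in place of $K$
and $\cH^{n-2+\delta}$ in place of $\cH^\delta$.
\end{thm}

\subsection*{Strategy of the proof}

As in \cite{DJJ}, we look for a set whose equilibrium measure, that is, whose harmonic measure
with pole at infinity, satisfies \eqref{eq:AR}. The proofs in \cite{DJJ,CJT1,CJT2} prescribe the
masses. They then adjust the positions, one generation at a time, until the potential is
constant. This requires an inductive control of the errors in the discrete potentials, a choice
of parameters that makes these errors small, and an analysis of the limit.

\ms

We work with the true equilibrium measure from the start, so that there are no errors to correct,
and we let an extremal problem choose the set. We reward logarithmic capacity, and we charge
$\ell^{2\delta}$ for each gap of length $\ell$. Suppose that a piece of the set has diameter $r$
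and mass $m$. Enlarging it by a fixed factor earns about $m^2$ and costs about $r^{2\delta}$, so
for a maximizer one expects $m\simeq r^\delta$. Each of the two inequalities takes one
comparison. For the upper bound we replace the piece with a scaled copy of the whole set. For
the lower bound we deform the line locally and use the strict concavity of
$\ell\mapsto\ell^{2\delta}$, which holds exactly when $\delta<1/2$.

\ms

The remark that spreading out a piece increases capacity already drives the construction of
\cite{DJJ}, and our Lemma \ref{lem:green} follows their estimate of Green's function. Deducing
density bounds from minimality is a classical method in free boundary and free discontinuity
problems \cite{AC,DCL}, and testing a second variation with a cutoff function is familiar from
minimal surfaces. Sums of powers of gap lengths were related to dimension by Besicovitch and
Taylor \cite{BT}. The extremal problem itself, and its use for this question, appear to be new.

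\section{Construction of the Cantor set}\label{sec:set}

\subsection{An extremal problem on the line}

Fix $\delta\in(0,1/2)$ and put $p=2\delta<1$. For a compactly supported probability measure $\nu$
and a nonempty compact set $K$, let
\[
I(\nu)=\iint\ln|y-z|\,d\nu(y)\,d\nu(z),\qquad
V(K)=\sup_{\nu(K)=1}I(\nu)=\ln\capa K .
\]
On the probability measures of a fixed compact set, $I$ is upper semicontinuous for weak
convergence, because its kernel is a decreasing limit of continuous functions. In particular the
supremum is attained. When $V(K)>-\infty$, the measure that attains it is the \emph{equilibrium
measure} of $K$; having finite energy, it has no atoms.

Let $\cK$ be the class of nonempty compact subsets of $\R$ of Lebesgue measure zero. A \emph{gap}
of $K\in\cK$ is a bounded component $g$ of $\R\sm K$, and $|g|$ is its length. Define
\[
P(K)=\sum_{g\text{ gap of }K}|g|^p,\qquad J(K)=V(K)-P(K)\in[-\infty,\infty).
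\]
If $a<b$ are points of $K$, the gaps between them have total length $b-a$. Since $p<1$, it
follows that
\begin{equation}\label{eq:subadd}
(b-a)^p\le\sum_{g\subset[a,b]}|g|^p .
\end{equation}

\begin{pro}\label{pro:exist}
The functional $J$ attains a finite maximum on $\cK$.
\end{pro}

\begin{proof}
Choose $\theta>0$ with $2\theta^p<1$. The symmetric Cantor set of ratio $\theta$ in $[0,1]$ has
$2^j$ gaps of length $\ell_j=(1-2\theta)\theta^j$ for each $j\ge0$, so its $P$ is finite. Its
natural measure has $I\ge\sum_j2^{-j-1}\ln\ell_j>-\infty$. Hence $\sup J>-\infty$.

Let $(K_j)$ be a maximizing sequence with $J(K_j)$ finite, translated so that $0\in K_j$. By
\eqref{eq:subadd},
\begin{equation}\label{eq:coercive}
V(K_j)\le\ln\diam K_j\le p^{-1}\ln P(K_j).
\end{equation}
Thus $P(K_j)\le M$ for some $M$, and the diameters are bounded too. Along a subsequence, $K_j$
converges in Hausdorff distance to a compact set $K$, and the equilibrium measures converge
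weakly to a probability measure on $K$. Then $V(K)\ge\limsup V(K_j)$.

For $\eta>0$, the $\eta$-neighborhood of $K_j$ in $\R$ has length
\[
2\eta+\sum_{g\text{ gap of }K_j}\min(|g|,2\eta)\le2\eta+M(2\eta)^{1-p},
\]
and it contains $K$ when $j$ is large. So $K\in\cK$. Finally, each gap of $K$ is a limit of gaps
of $K_j$, in the sense that the endpoints converge. Applying this to finitely many gaps at a time
gives $P(K)\le\liminf P(K_j)$. Therefore $J(K)=\sup J$.
\end{proof}

\subsection{Ahlfors regularity of maximizers}

From now on $K$ is a maximizer of $J$, and $\mu$ is its equilibrium measure. Both $V(K)$ and
$P(K)$ are finite, and in particular $\diam K>0$.

\begin{lem}\label{lem:upper}
There is $C_1$ such that $\mu(B(w,r))\le C_1r^\delta$ for all $w\in\R^2$ and $r>0$.
\end{lem}

\begin{proof}
Let $a<b$ be points of $K$, and put $\ell=b-a$ and $m=\mu([a,b])$. Since $\mu$ has no atoms, it
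is enough to show that $m^2\le C\ell^p$ with $C$ independent of $a$ and $b$.

Let $\Lambda=\exp(1-V(K))$, and let $L$ and $\mu_L$ be the images of $K$ and $\mu$ under the
dilation of ratio $\Lambda\ell$. Then
\begin{equation}\label{eq:copy}
I(\mu_L)=1+\ln\ell .
\end{equation}
Form a set $K'\in\cK$ by placing translates of
\[
K_-=K\cap(-\infty,a],\qquad L,\qquad K_+=K\cap[b,\infty)
\]
in this order on the line, with a gap of length $\ell$ on each side of $L$. Then
\[
P(K')\le P(K)+2\ell^p+(\Lambda\ell)^pP(K).
\]

Split $\mu$ into its restrictions to $(-\infty,a)$, $[a,b]$ and $(b,\infty)$. Translate the two
outer parts along with $K_-$ and $K_+$, and replace the middle part with the copy of $m\mu_L$
carried by the translate of $L$. This gives a probability measure $\mu'$ on $K'$. We compare
$I(\mu')$ with $I(\mu)$ term by term.

The outer parts keep their own energies, and they have moved apart. A point $y\in K_-$ was at
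distance at most $a-y+\ell$ from every point of $[a,b]$, and it is now at distance at least
$a-y+\ell$ from every point of $L$. The situation is symmetric for $K_+$. So none of the terms
that involve an outer part decreases. The energy of the middle part was at most $m^2\ln\ell$,
and by \eqref{eq:copy} it is now $m^2(1+\ln\ell)$. Hence $V(K')\ge I(\mu')\ge V(K)+m^2$. Since
$J(K')\le J(K)$,
\[
m^2\le P(K')-P(K)\le\big(2+\Lambda^pP(K)\big)\,\ell^p. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:lower}
For $w\in K$ and $0<r\le\frac12\diam K$, we have
\[
\mu(B(w,r))\ge\frac{p(1-p)}{4C_1}\,r^\delta .
\]
\end{lem}

\begin{proof}
The compact set $K\sm B(w,r)$ is not empty. Let $w'$ be one of its points closest to $w$.
Increasing $r$ to $|w-w'|$ does not change $\mu(B(w,r))$, so it is enough to prove the inequality
for $r=|w-w'|$. For real $y\ne z$, put
\[
\psi(y)=\max(r-|y-w|,0),\qquad q(y,z)=\frac{\psi(y)-\psi(z)}{y-z},
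\]
and write $q_g=q(y,z)$ when $g=(y,z)$ is a gap of $K$. Then $|q|\le\min(1,r/|y-z|)$, and $q=0$
unless $y$ or $z$ lies in $B(w,r)$.

For $|t|<1/2$, the map $f_t(y)=y+t\psi(y)$ is increasing and bi-Lipschitz, and it multiplies the
distance between $y$ and $z$ by $1+tq(y,z)$. So $f_t(K)\in\cK$, and its gaps are the intervals
$f_t(g)$. Using the image of $\mu$ to bound $V(f_t(K))$ from below, we get
$J(K)\ge J(f_t(K))\ge F(t)$, where
\[
F(t)=\iint\ln\big(|y-z|(1+tq)\big)\,d\mu(y)\,d\mu(z)-\sum_g|g|^p(1+tq_g)^p .
\]
Since $|q|\le1$ and $P(K)<\infty$, we may differentiate twice under the integral and the sum.
As $F(0)=J(K)$, we have $F''(0)\le0$, that is,
\begin{equation}\label{eq:stable}
p(1-p)\sum_g|g|^pq_g^2\le\iint q^2\,d\mu\,d\mu .
\end{equation}

For the gaps between $w$ and $w'$ we have $q_g^2=1$. By \eqref{eq:subadd}, the left side of
\eqref{eq:stable} is thus at least $p(1-p)r^{2\delta}$. On the other hand, Lemma \ref{lem:upper}
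gives, for every $y$,
\[
\int\min\Big(1,\frac{r^2}{|y-z|^2}\Big)\,d\mu(z)
=\int_r^\infty\frac{2r^2}{s^3}\,\mu(B(y,s))\,ds\le2C_1r^\delta .
\]
Integrating over $y\in B(w,r)$ and using the symmetry of $q$, we see that the right side of
\eqref{eq:stable} is at most $4C_1r^\delta\mu(B(w,r))$. The lemma follows.
\end{proof}

The two lemmas give \eqref{eq:AR}; for $r>\frac12\diam K$, apply Lemma \ref{lem:lower} to $r/2$.
Thus $K$ is Ahlfors regular of dimension $\delta$, and $\mu\simeq\cH^\delta|_K$. Having no
isolated points and no interior in $\R$, it is a Cantor set.

\section{Estimates for Green's function and harmonic measure}\label{sec:green}

Identify $\R^2$ with $\bC$, and view $\Omega\cup\{\infty\}$ as a domain of the Riemann sphere.
Adding the point $\infty$ changes neither $\omega^x$ nor $G^x$. Set
\[
G(z)=\int\ln|z-y|\,d\mu(y)-V(K).
\]
We use two classical facts, which hold for every compact subset of $\R$ of positive capacity.
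First, $G\ge0$ on $\bC$ and $G=0$ $\mu$-almost everywhere; this is Frostman's theorem
\cite[Section 3.3]{Ra}. Second, $\omega^\infty=\mu$, and $G^\infty=G$ on $\Omega$
\cite[Sections 4.3 and 4.4]{Ra}. Here Green's functions are normalized without the factor
$1/2\pi$.

\begin{lem}\label{lem:green}
If $0<\dist(z,K)\le\diam K$, then $G(z)\simeq\dist(z,K)^\delta$.
\end{lem}

\begin{proof}
For any $z,w\in\bC$ with $|z-w|=h>0$, Lemma \ref{lem:upper} gives
\[
G(z)-G(w)\le\int\ln\Big(1+\frac h{|w-y|}\Big)\,d\mu(y)
=\int_0^\infty\frac{h\,\mu(B(w,s))}{s(s+h)}\,ds\le Ch^\delta .
\]
So $G$ is H\"older continuous with exponent $\delta$. It then vanishes on the support of $\mu$,
which is $K$ by Lemma \ref{lem:lower}. This proves the upper bound.

Now let $h=\dist(z,K)\in(0,\diam K]$, and choose $w\in K$ with $|z-w|=h$. Since $K\subset\R$ and
$G(w)=0$,
\[
G(w+ih)=\frac12\int\ln\Big(1+\frac{h^2}{|w-y|^2}\Big)\,d\mu(y)
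\ge\frac{\ln2}2\,\mu(B(w,h))\gtrsim h^\delta .
\]
By symmetry we may assume that $\operatorname{Im}z\ge0$. The broken line from $z$ to $z+ih$ to
$w+ih$ has length $2h$ and stays at distance at least $h$ from $K$. Hence $G(z)\gtrsim G(w+ih)$
by Harnack's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have proved \eqref{eq:measure} and \eqref{eq:green} for the pole at infinity. Given
$x\in\Omega$, choose a connected open subset $W$ of the sphere that contains $x$ and $\infty$
and whose closure misses $K$. By Harnack's inequality, $u(x)\simeq u(\infty)$ for all nonnegative
harmonic functions $u$ on $W$, with constants independent of $u$. Taking $u(z)=\omega^z(A)$
gives \eqref{eq:measure}. Taking $u(z)=G^y(z)=G^z(y)$, with $y\in\Omega\sm W$, gives
\eqref{eq:green}.
\end{proof}

\section{Examples in \texorpdfstring{$\R^n$}{Rn}}\label{sec:Rn}

We now prove Theorem \ref{thm:Rn}. The idea of taking the product with a sphere, which only
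changes the kernel on the line, comes from \cite{DJJ}. Write
$U^\nu(z)=\int|z-y|^{2-n}\,d\nu(y)$ for the Newtonian potential of a measure $\nu$ on $\R^n$.

\subsection{Changing the kernel}

Let $\lambda$ be the uniform probability measure on $S$. Fix $\xi\in S$, and set
\[
k(t)=-\int_S(t^2+|\xi-\zeta|^2)^{1-n/2}\,d\lambda(\zeta),\qquad
N(t)=\int_S(t^2+|\xi-\zeta|^2)^{-n/2}\,d\lambda(\zeta).
\]
Then $k'(t)=(n-2)tN(t)$ and $|k''(t)|\lesssim N(t)$. Since
$\lambda(B(\xi,s))\simeq\min(s,1)^{n-2}$, summing over dyadic annuli gives $N(t)\lesssim t^{-2}$
for $t>0$, and $N(t)\gtrsim t^{-2}$ for $t\le1$. Thus, for some $c,C>0$,
\begin{equation}\label{eq:kernel}
\begin{gathered}
0<tk'(t)\le C\ \text{ and }\ t^2|k''(t)|\le C\quad\text{for }t>0,\\
tk'(t)\ge c\quad\text{for }0<t\le1 .
\end{gathered}
\end{equation}
Define $I$, $V$ and $J$ as before, with $k(|y-z|)$ in place of $\ln|y-z|$. By \eqref{eq:kernel},
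the measures of finite energy are the same. Section \ref{sec:set} needs three changes.

\begin{enumerate}
\item In Proposition \ref{pro:exist}, use $V\le0$ instead of \eqref{eq:coercive} to bound
$P(K_j)$. The diameters are then bounded by \eqref{eq:subadd}.

\item The proof of Lemma \ref{lem:upper} uses only that the kernel is increasing and that
$I(\mu_L)\ge1+k(\ell)$. If $\Lambda\ge1$ and $\Lambda\ell\le1$, then by \eqref{eq:kernel}
\[
k(\Lambda\ell|y-z|)\ge k(\ell)+c\ln\Lambda-C\big|\ln|y-z|\big| .
\]
The last term is integrable for $\mu\otimes\mu$, so a large $\Lambda$, independent of $\ell$,
gives the required inequality. If $\Lambda\ell>1$, then simply $m^2\le1\le(\Lambda\ell)^p$.

\item In Lemma \ref{lem:lower}, the first term of $F$ becomes
$\iint k(|y-z|(1+tq))\,d\mu\,d\mu$. By \eqref{eq:kernel} it can be differentiated twice, and its
second derivative at $0$ is at least $-C\iint q^2\,d\mu\,d\mu$. So \eqref{eq:stable} holds with
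a factor $C$ on the right.
\end{enumerate}

We obtain a compact set $K$ and a probability measure $\mu$ on $K$ that satisfies $I(\mu)=V(K)$
and \eqref{eq:AR}. Then $\wt\mu=\mu\otimes\lambda$ is Ahlfors regular of dimension $n-2+\delta$
on $E=K\times S$.

\subsection{Green's function and harmonic measure}

A compact set of positive Newtonian capacity carries a unique probability measure of least
energy $\gamma$. Its potential is at most $\gamma$ everywhere, with equality almost everywhere
for that measure \cite[Chapter II]{La}. For $E$, uniqueness makes this measure invariant under
the rotations of $S$, so it has the form $\nu\otimes\lambda$. The energy of such a product is
$-I(\nu)$, so the minimizer is $\wt\mu$.

Let $u=\gamma-U^{\wt\mu}\ge0$. For $|z-w|=h$,
\[
u(z)-u(w)\le(n-2)\int_0^\infty\big(s^{1-n}-(s+h)^{1-n}\big)\,\wt\mu(B(w,s))\,ds
\lesssim h^\delta .
\]
As before, $u$ is continuous, vanishes on $E$, and satisfies $u\lesssim\dist(\cdot,E)^\delta$.
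Next suppose that $h=\dist(z,E)\in(0,1]$, and choose $w\in E$ with $|z-w|=h$. The mean of $u$
over $\partial B(w,h)$ equals
\[
\int_{B(w,h)}\big(|w-y|^{2-n}-h^{2-n}\big)\,d\wt\mu(y)
\ge h^{2-n}\,\wt\mu(B(w,h/2))\gtrsim h^\delta .
\]
So $u(z')\gtrsim h^\delta$ at some $z'\in\partial B(w,h)$, and the upper bound on $u$ forces
$\dist(z',E)\gtrsim h$. The complement of an Ahlfors regular set of dimension less than $n-1$
has Harnack chains \cite[Section 2]{DFM}: two points at distance $\gtrsim h$ from the set and
$\lesssim h$ from each other are joined by a path of length $\lesssim h$ that stays at distance
$\gtrsim h$ from the set. Hence $u(z)\simeq h^\delta$.

\ms

It remains to place the pole. We normalize Green's function by
$G^x(y)=|x-y|^{2-n}-U^{\omega^x}(y)$; its symmetry means that
$U^{\omega^x}(y)=U^{\omega^y}(x)$. Choose $R$ with $E\subset B(0,R)$, and let $\tau$ be the
uniform probability measure on $\partial B(0,R)$, so that $U^\tau=R^{2-n}$ in $B(0,R)$. Put
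$\bar\omega=\int\omega^z\,d\tau(z)$ and $\kappa=R^{2-n}/\gamma$. For $y\in\Omega$,
\[
U^{\bar\omega}(y)=\int U^\tau\,d\omega^y=R^{2-n}\,\omega^y(E)=\kappa\,U^{\wt\mu}(y),
\]
because $U^{\wt\mu}/\gamma$ solves the Dirichlet problem with data $1$ on $E$ and $0$ at
infinity. As $E$ has volume zero, taking Laplacians gives $\bar\omega=\kappa\wt\mu$. Moreover
\[
\int G^z(y)\,d\tau(z)=R^{2-n}-\kappa\,U^{\wt\mu}(y)=\kappa\,u(y)
\quad\text{for }y\in\Omega\cap B(0,R).
\]
Given $x\in\Omega$, apply Harnack's inequality in a connected open set that contains $x$ and
$\partial B(0,R)$ and whose closure misses $E$. It gives $\omega^x\simeq\wt\mu$, and
$G^x\simeq u$ near $E$. This proves Theorem \ref{thm:Rn}. \qed

\end{document}
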